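# A second-moment proof of asymptotic normality for the debiased shadow-variable estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miao and Tchetgen Tchetgen proved that a debiased sieve estimator of a mean functional under nonignorable nonresponse is asymptotically normal, even when the representer equation has many solutions. We give a short, self-contained proof for the same estimator. Two exact identities show that one linear functional of the sample controls both the error of the estimator and the criterion that defines its bias correction. We bound this functional by second moments. The proof needs no empirical process theorem, no uniform theory of series regression and no Hausdorff convergence of the estimated solution set. It also weakens the rate requirement from $n^{-1/3}$ to $n^{-1/4}$.

## 1. Previous results and what is new

The main inferential result of Li, Miao and Tchetgen Tchetgen [1] is their Theorem 5, on asymptotic normality. We use the numbering of the arXiv version. Their method follows Santos [2] and reaches the theorem through four results:

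- Hausdorff consistency of an estimated solution set, with a rate in a weak population norm (Theorem 2);
- consistency of a selected element, with a rate in that norm (Theorem 3);
- an expansion of the plug-in estimator (Theorem 4);
- a uniform rate for the estimated bias (Lemma 1).

The proofs and further lemmas are in a supplement to [1]. Our comparison is with this chain of results and its stated hypotheses.

Zhang et al. [3] use the same method in proximal causal inference. Bennett et al. [4] treat a much more general problem through an orthogonal score, localized Rademacher complexities and cross-fitting. Their theorem concerns a different, minimax estimator, and it requires a critical radius $o(n^{-1/3})$.

We prove Theorem 5 of [1] directly, without changing the estimator or splitting the sample. The simplification is to compare the estimated weights with the *population projection of the true weights onto the regression space*. This has three effects.

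1. The projection is nonrandom and is left unchanged by the sample regression. This gives the exact identities (1) and (2) below.
2. Its bias is a product of two approximation errors over the *whole* parameter set. Bounding it therefore needs no rate for an estimator.
3. The remaining error is a product of two *sample* norms. The constraint in the definition of the estimator bounds one, and a single comparison of criterion values bounds the other. Neither has to be converted to a population rate.

We use only Taylor's theorem, Arzelà–Ascoli, the Cauchy–Schwarz and Markov inequalities, and the classical law of large numbers and central limit theorem.

Several ingredients are borrowed. The orthogonal-score viewpoint appears in [4]. Products of projection errors are familiar from series estimation [5], and imbalance functionals from balancing estimators [6]. Step 1 is a weighted, piecewise polynomial version of Kloeckner's decomposition method [7]. Step 3 uses Wald's covering argument [8]. The contribution is the reduction to these elementary steps, and the stronger theorem that results.

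## 2. Statement

We observe $n$ independent copies of $(R,X,Y,Z)$, where $R\in\{0,1\}$ and $Y$ is missing when $R=0$. Put $W=(X,Y)$ and $V=(X,Z)\in\mathbb R^D$, where $D=d+1$ and $d=\dim X$. The target is $\mu=E\tau(W)$. The standing model of [1] is
$$Z\perp\!\!\!\perp R\mid W,\qquad \Pr(R=1\mid W)>0\quad\text{a.s.}$$
Positivity is implicit there in the definition of the nonresponse odds.

Write $P$ for expectation over one observation and $P_n$ for the sample mean. Set
$$\langle u,v\rangle=P(Ruv),\qquad \langle u,v\rangle_n=P_n(Ruv),\qquad Af=E\{f(V)\mid R=1,W\}.$$
The associated seminorms are $\|\cdot\|$ and $\|\cdot\|_n$.

Let $S_n$ be the span of functions $\phi_1(W),\dots,\phi_{k_n}(W)$ with $\|\phi_j\|<\infty$. Let $H$ and $\hat H$ be the orthogonal projections onto $S_n$ for $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_n$, respectively. Thus $\hat H$ gives the least squares fitted values among respondents. These are defined even if the Gram matrix is singular.

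Fix function classes $\Delta_n\subset\Delta$, a sample selection criterion $M_n$ and a threshold $c_n$. The estimator of [1] is
$$\hat\mu=P_n\{R\tau+(1-R)\hat\delta\}+\langle \hat H\hat h,\hat H(\tau-\hat\delta)\rangle_n,$$
where
$$\hat\delta\in\arg\min\{M_n(f):f\in\Delta_n,\ \|\hat H(\tau-f)\|_n^2\le c_n\},$$
$$\hat h\in\arg\min_{f\in\Delta_n}C_n(f),\qquad C_n(f)=\|\hat Hf\|_n^2-2P_n\{(1-R)f\}.$$
Any measurable choice of minimizers is allowed. If no $f$ is feasible, $\hat\delta\in\Delta$ is arbitrary.

Our hypotheses are as follows.

**(H1)** $V$ takes values in a compact set $\mathcal V$, and $\|\cdot\|_\infty$ is the supremum norm on $\mathcal V$. The sets $\Delta_n$ and $\Delta$ are closed in this norm. Each member of $\Delta$ is the restriction of a function with $\alpha$-Hölder norm at most $B$ on a fixed box containing $\mathcal V$, where $\alpha>D/2$.

Explicitly, let $s$ be the largest integer smaller than $\alpha$. Derivatives of order at most $s$ are bounded by $B$, and those of order $s$ are $(\alpha-s)$-Hölder with constant $B$.

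**(H2)** A nonrandom functional $M:\Delta\to\mathbb R$ has a unique minimizer $\delta_0$ on $\Delta_0=\{f\in\Delta:\|\tau-Af\|=0\}$. Each $M_n$ is continuous in $\|\cdot\|_\infty$, and $\sup_\Delta|M_n-M|=o_p(1)$.

**(H3)** For some $h_0\in\Delta$, the function $g=Ah_0$ satisfies $P\{(1-R)f\}=\langle g,Af\rangle$ for all $f\in\Delta$.

**(H4)** We have $\sup_{f\in\Delta}\|Af-HAf\|\le\rho_n$. There are nonrandom $\delta_n,h_n\in\Delta_n$ with $\|\delta_n-\delta_0\|_\infty\le\eta_n$ and $\|h_n-h_0\|_\infty\le\eta_n$.

**(H5)** With $\lambda_n=k_n/n+\rho_n^2+\eta_n^2$, we have $\lambda_n=o(c_n)$ and $c_n=o(n^{-1/2})$.

**Theorem.** *Assume (H1)–(H5), and let*
$$\psi=R\tau+(1-R)\delta_0+Rg(\tau-\delta_0).$$
*Then $\hat\mu=P_n\psi+o_p(n^{-1/2})$, and $\sqrt n(\hat\mu-\mu)$ converges in distribution to $N(0,\operatorname{Var}\psi)$.*

Section 4 checks that this contains Theorem 5 of [1].

## 3. Proof

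Constants $C$ depend only on $B$, $\alpha$, $D$ and the box. Almost surely on $\{R=1\}$ we have $\tau=A\delta_0$, $|\tau|\le B$ and $|g|\le B$.

### Two identities

Define the nonrandom functions $g_n$ and $w$, and the *imbalance* $I$, by
$$g_n=Hg,\qquad w=1-R-Rg_n,\qquad I(f)=P_n(wf).$$
Since $g_n\in S_n$, we have $\langle g_n,\hat Hu\rangle_n=\langle g_n,u\rangle_n$ for every $u$. Expanding the right-hand sides therefore gives
$$C_n(f)=\|\hat Hf-g_n\|_n^2-\|g_n\|_n^2-2I(f) \tag{1}$$
and
$$\hat\mu-P_n\psi=\langle \hat H\hat h-g_n,\hat H(\tau-\hat\delta)\rangle_n+I(\hat\delta-\delta_0)+\langle g_n-g,\tau-\delta_0\rangle_n. \tag{2}$$
We show that each term on the right of (2) is $o_p(n^{-1/2})$.

### Step 1. The imbalance is small

For integers $m\ge0$, let
$$\mathcal F_m=\{f\in\Delta-\Delta:\|f\|_\infty\le 2B\,2^{-m\alpha}\}.$$
In particular, $\mathcal F_0=\Delta-\Delta$. We claim that
$$E\sup_{f\in\mathcal F_m}|I(f)|\le 2\rho_n^2+Cn^{-1/2}\,2^{-m(\alpha-D/2)}. \tag{3}$$

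*The mean.* For $f\in\Delta-\Delta$, (H3) and the orthogonality of $g-Hg$ to $S_n$ give
$$P(wf)=\langle g-Hg,Af\rangle=\langle g-Hg,Af-HAf\rangle.$$
By (H4), this is at most $2\rho_n^2$ in absolute value.

*The fluctuation.* Partition the box dyadically into $2^{\ell D}$ cells. Let $F_\ell$ be the space of functions that are polynomials of degree at most $s$ on each cell. These spaces are nested, and $\dim F_\ell\le C2^{\ell D}$.

Choose an $L^2(P)$-orthonormal basis $(e_j)$ of $\{wp:p\in F_\ell\}$, and put
$$U_\ell=\Big[\sum_j\{(P_n-P)e_j\}^2\Big]^{1/2}.$$
Each summand has mean at most $1/n$, so $EU_\ell\le Cn^{-1/2}2^{\ell D/2}$. Also $Pw^2\le1+\|g_n\|^2\le1+B^2$. By Cauchy–Schwarz, almost surely,
$$|(P_n-P)(wp)|\le U_\ell\,\{P(w^2p^2)\}^{1/2}\le CU_\ell\|p\|_\infty\qquad\text{for all }p\in F_\ell.$$

For $f\in\mathcal F_m$, Taylor's theorem gives $p_\ell\in F_\ell$ with $\|f-p_\ell\|_\infty\le C2^{-\ell\alpha}$. Hence
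$$f=p_m+\sum_{\ell>m}(p_\ell-p_{\ell-1})$$
uniformly on $\mathcal V$. For each $\ell\ge m$, the term at level $\ell$ lies in $F_\ell$ and has supremum norm at most $C2^{-\ell\alpha}$. Thus
$$\sup_{f\in\mathcal F_m}|(P_n-P)(wf)|\le C\sum_{\ell\ge m}2^{-\ell\alpha}U_\ell.$$
Taking expectations gives a geometric series, which converges because $\alpha>D/2$. This proves (3).

### Step 2. The two sample norms are small

Fix $f\in\{\delta_0,h_0\}$ and condition on $(R_i,W_i)_{i\le n}$. Then $\hat H$ acts on the respondents' values as a fixed orthogonal projection matrix of trace at most $k_n$. Their values of $f-Af$ are independent and centred, with variance at most $B^2$. Therefore
$$E\|\hat H(f-Af)\|_n^2\le B^2k_n/n.$$

Taking $f=\delta_0$ gives
$$\|\hat H(\tau-\delta_n)\|_n\le\|\hat H(A\delta_0-\delta_0)\|_n+\eta_n=O_p(\lambda_n^{1/2}).$$
Since $\lambda_n=o(c_n)$, the function $\delta_n$ is feasible with probability tending to one. On that event,
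$$\|\hat H(\tau-\hat\delta)\|_n^2\le c_n,\qquad M_n(\hat\delta)\le M_n(\delta_n). \tag{4}$$

Taking $f=h_0$, and using $\hat Hg_n=g_n$ and $E\|g-g_n\|_n^2\le\rho_n^2$, gives
$$\|\hat Hh_n-g_n\|_n\le\eta_n+\|\hat H(h_0-g)\|_n+\|g-g_n\|_n=O_p(\lambda_n^{1/2}).$$
Now $C_n(\hat h)\le C_n(h_n)$. By (1), and by (3) with $m=0$,
$$\|\hat H\hat h-g_n\|_n^2\le\|\hat Hh_n-g_n\|_n^2+2I(\hat h-h_n)=O_p(\lambda_n+n^{-1/2})=O_p(n^{-1/2}). \tag{5}$$

### Step 3. The selected representer is consistent

We show that $\|\hat\delta-\delta_0\|_\infty=o_p(1)$. By Arzelà–Ascoli, each set $\{f\in\Delta:\|f-\delta_0\|_\infty\ge\varepsilon\}$ is compact. By taking a finite subcover, it suffices to show that every $f\in\Delta\setminus\{\delta_0\}$ has a neighbourhood that contains $\hat\delta$ with probability tending to zero.

*Case $f\in\Delta_0$.* By (H2), $M$ is a uniform limit of continuous realizations of $M_n$, so it is continuous. On the event (4),
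$$M(\hat\delta)\le M(\delta_n)+2\sup_\Delta|M_n-M|=M(\delta_0)+o_p(1).$$
Since $M(f)>M(\delta_0)$, the open set on which $M>\{M(f)+M(\delta_0)\}/2$ is such a neighbourhood.

*Case $f\notin\Delta_0$.* Put $u=A(\delta_0-f)$. Then $\langle u,\tau-f\rangle=\|u\|^2>0$. Because $\hat Hu$ is the best approximation to $u$ from $S_n$ in the sample,
$$\|u-\hat Hu\|_n\le\|u-Hu\|_n=O_p(\rho_n).$$
By the law of large numbers, on the event (4),
$$\begin{aligned}
\|u\|^2+o_p(1)&=\langle u,\tau-f\rangle_n\\
&=\langle u,\hat\delta-f\rangle_n+\langle u,\hat H(\tau-\hat\delta)\rangle_n+\langle u-\hat Hu,\tau-\hat\delta\rangle_n\\
&\le2B\{\|\hat\delta-f\|_\infty+c_n^{1/2}+O_p(\rho_n)\}.
\end{aligned}$$
So the open ball about $f$ of radius $\|u\|^2/(4B)$ is such a neighbourhood.

### Step 4. Conclusion

By (4), (5) and Cauchy–Schwarz, the first term in (2) is $O_p(n^{-1/4}c_n^{1/2})=o_p(n^{-1/2})$.

For the second term, fix $m$. By Step 3, $\hat\delta-\delta_0\in\mathcal F_m$ with probability tending to one. Since $\sqrt n\rho_n^2\to0$, (3) and Markov's inequality give
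$$\limsup_n\Pr\{\sqrt n\,|I(\hat\delta-\delta_0)|>\varepsilon\}\le C\varepsilon^{-1}2^{-m(\alpha-D/2)}.$$
Letting $m\to\infty$ shows that this term is $o_p(n^{-1/2})$.

The third term is an average of independent variables. They are centred, because $g_n-g$ is a function of $W$ and $\tau=A\delta_0$. The variance of the average is at most $4B^2\rho_n^2/n=o(1/n)$.

Hence $\hat\mu=P_n\psi+o_p(n^{-1/2})$. The shadow-variable model gives $E(\delta_0\mid R,W)=\tau$. It follows that $E(\psi\mid R,W)=\tau$, and so $P\psi=\mu$. Since $\psi$ is bounded, the central limit theorem completes the proof. ∎

## 4. The original theorem follows

Theorem 5 of [1] assumes Assumptions 3–7 of that paper. It takes $c_n=b_n/a_n$, where
$$a_n=O(\lambda_n^{-1}),\qquad b_n\to\infty,\qquad n^{2/3}b_n=o(a_n).$$
These conditions imply ours, with the same $\lambda_n$ up to constant factors.

| Hypothesis in [1] | Consequence |
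|---|---|
| Assumptions 3 and 4(i): compact supports, closed classes, bounded Hölder norm | (H1) |
| Assumption 6: the selection criterion | (H2) |
| Assumption 7(i): a Riesz representer $h_0\in\Delta$ | (H3) |
| Assumptions 4(ii) and 5(ii): uniform approximation | (H4), with $\rho_n$ a constant multiple of $k_n^{-\alpha/D}$ |
| The conditions on $a_n$ and $b_n$ | (H5), since $\lambda_n/c_n=O(1/b_n)$ and $c_n=o(n^{-2/3})$ |

The paper [1] writes $\hat H$ using the inverse of $\hat\Sigma=P_n(R\phi\phi^{\mathsf T})$. That formula agrees with ours whenever the inverse exists. Under their Assumption 5(i) and (iii), it exists with probability tending to one. Indeed, the eigenvalues of $\Sigma=E\hat\Sigma$ are bounded above and away from zero, and with $\xi_n=\sup|\phi|$,
$$E\|\hat\Sigma-\Sigma\|_{\mathrm F}^2\le\xi_n^2\operatorname{tr}(\Sigma)/n=O(\xi_n^2k_n/n)\to0.$$

Finally, $\psi-\mu$ is exactly their influence function. **This proves Theorem 5 of [1] in full.**

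### What is gained

Our theorem needs no convexity of $\Delta$ or $M$, no eigenvalue bounds and no condition on $\xi_n$. The regression space only has to approximate conditional means in mean square.

The rates also improve. Assumption 7(ii) of [1] requires $\eta_n=o(n^{-1/3})$ and
$$n^{D/(3\alpha)}\ll k_n\ll n^{1/3},$$
which forces $\alpha>D$. With $\rho_n\asymp k_n^{-\alpha/D}$, a threshold satisfying (H5) exists whenever $\eta_n=o(n^{-1/4})$ and
$$n^{D/(4\alpha)}\ll k_n\ll n^{1/2}.$$
Such $k_n$ exist for every $\alpha>D/2$. The smoothness needed is therefore halved.

### Remarks

1. *The plug-in expansion.* Identity (2) remains valid when $\hat h$ is replaced by $h_n$, both there and in the definition of $\hat\mu$. The same bounds then give the expansion in Theorem 4 of [1] under (H1)–(H5).

2. *Variance estimation.* Let $\hat\psi$ be $\psi$ with $(\delta_0,g)$ replaced by $(\hat\delta,\hat H\hat h)$. Steps 2 and 3 give $P_n(\hat\psi-\psi)^2=o_p(1)$. So the sample variance of $\hat\psi$ is consistent for $\operatorname{Var}\psi$.

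3. *Identification.* Theorem 1 of [1] is separate and was not used. When identification means constancy over the square-integrable solutions of their odds equation $T\gamma=\beta$, it is immediate. Those solutions form a coset of $\mathcal N(T)$, and $P\{R\tau(1+\gamma)\}$ is constant on that coset exactly when $\tau\perp\mathcal N(T)$.

4. *Scope.* Like Theorem 5 of [1], our theorem concerns a fixed distribution. Graham and Rotnitzky [9] study when locally uniform inference is possible for such functionals.

## References

1. W. Li, W. Miao and E. Tchetgen Tchetgen. Non-parametric inference about mean functionals of non-ignorable non-response data without identifying the joint distribution. *J. R. Stat. Soc. B* 85 (2023), 913–935. arXiv:2110.05776.
2. A. Santos. Instrumental variable methods for recovering continuous linear functionals. *J. Econometrics* 161 (2011), 129–146.
3. J. Zhang, W. Li, W. Miao and E. Tchetgen Tchetgen. Proximal causal inference without uniqueness assumptions. *Statist. Probab. Lett.* 198 (2023), 109836.
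4. A. Bennett, N. Kallus, X. Mao, W. Newey, V. Syrgkanis and M. Uehara. Inference on strongly identified functionals of weakly identified functions. arXiv:2208.08291.
5. S. G. Donald and W. K. Newey. Series estimation of semilinear models. *J. Multivariate Anal.* 50 (1994), 30–40.
6. D. A. Hirshberg and S. Wager. Augmented minimax linear estimation. *Ann. Statist.* 49 (2021), 3206–3227.
7. B. R. Kloeckner. Empirical measures: regularity is a counter-curse to dimensionality. arXiv:1802.04038.
8. A. Wald. Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20 (1949), 595–601.
9. E. Graham and A. Rotnitzky. On local inference for functionals of ill-posed inverse problems. arXiv:2610.19350.
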